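# A short proof of scattering for radial wave maps in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Nahas's theorem that smooth radial wave maps from $\mathbb R^{2+1}$ to a compact manifold, constant near spatial infinity, scatter. One monotonicity formula, valid for every energy and every target, shows that energy cannot stay near the axis. Gronwall's inequality along light rays shows that the remaining energy is radiation. No blow-up analysis, small-energy theory or pointwise bootstrap is needed.

## 1. Introduction

Let $N\subset\mathbb R^d$ be a compact smooth submanifold without boundary. A map $U(t,x)\in N$, with $x\in\mathbb R^2$, is a *wave map* if $U_{tt}-\Delta U\perp T_UN$. It is *radial* if it depends only on $t$ and $r=|x|$.

Let $\mathcal H=\dot H^1\times L^2(\mathbb R^2;\mathbb R^d)$, where $\dot H^1$ is the space of functions with gradient in $L^2$, modulo constants. We use the norm
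$$\|(f,g)\|_{\mathcal H}^2=\frac1{2\pi}\int_{\mathbb R^2}\big(|\nabla f|^2+|g|^2\big)\,dx .$$
Let $S(t)$ be the unitary group of the free wave equation on $\mathcal H$.

**Theorem.** *Let $U:[0,\infty)\times\mathbb R^2\to N$ be a smooth radial wave map. Suppose that at some time $(U,U_t)=(p,0)$ outside a compact set, for some $p\in N$. Then there is $(U_{+,0},U_{+,1})\in\mathcal H$ such that*
$$\lim_{t\to\infty}\big\|(U(t),U_t(t))-S(t)(U_{+,0},U_{+,1})\big\|_{\mathcal H}=0 .$$
*In particular,*
$$\lim_{t\to\infty}\Big\|U(t)-\cos(t\sqrt{-\Delta})\,U_{+,0}-\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\,U_{+,1}\Big\|_{\dot H^1}=0 .$$

This contains the main theorem of Nahas [N, Theorem 1.1]. The hypothesis there is that, for each $t$, the map $U(t)$ agrees with the constant map $p$ outside a compact set. By Baire's theorem, one of the closed sets $\{t: U(t,x)=p\text{ for all }|x|\ge n\}$ then contains an interval, and our hypothesis holds at its interior points.

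### Previous results

Christodoulou and Tahvildar-Zadeh proved regularity [CT1] and pointwise decay [CT2] for radial wave maps, under a convexity condition on the target when the energy is large. Struwe [S1, S2] removed this condition from the regularity theorem by a blow-up argument.

Nahas [N] proved scattering for general compact targets. That proof has four stages:

1. The energy decay estimates of [CT2].
2. A propagation lemma and a covering argument, which select times and scales of concentration.
3. Struwe's compactness theorem for the rescaled maps, which gives a contradiction.
4. The pointwise bootstrap of [CT2], which places the nonlinearity in $L^1_tL^2_x$.

For sphere targets, Chiodaroli, Krieger and Lührmann [CKL] proved scattering with a priori spacetime bounds, using concentration compactness. The large-data theory without symmetry of Sterbenz and Tataru [ST] also rests on much heavier analysis. Zhou [Z] simplified the small-energy regularity theorem of [CT1]. He relies on Struwe's argument for large energy and does not treat scattering.

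### What is new

The contribution is the proof, which replaces all four stages above and quotes no theorem about wave maps. It rests on two points.

* **A Morawetz estimate for arbitrary energy and arbitrary target** (Proposition 1), with explicit constants. For the weight $r^{-\beta}$, the curvature error is of size $\beta^{-1/2}$ times the weighted kinetic energy. A virial identity supplies $\beta^{-1}$ times the same quantity. Thus small $\beta$ takes the place of small energy. I have not found this large-energy estimate in the literature.
* **Scattering needs no pointwise decay in the interior of the cone.** It suffices to show that the radiation field carries all the energy, and this follows from Proposition 1 and two transport equations.

Several ingredients have precedents. Parallel transport in the radial direction is Struwe's exponential gauge [S2]. Zhou [Z] combines a weighted virial identity with a nonlocal multiplier, a weighted primitive of $U_r$, and absorbs the curvature error using small energy. We use a primitive of $rU_t$ and a different balance between the two identities. Integration along characteristics away from the axis goes back to [CT1, CT2]. Radiation fields are due to Friedlander [F]; for their use in identifying the free part of a nonlinear wave, see [DKM, Sh]. The last step of our proof is Cook's method [C].

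## 2. Preliminaries

For a vector field $X(t,r)\in T_{U(t,r)}N$ and $\alpha\in\{t,r\}$, let $D_\alpha X$ be the tangential part of $\partial_\alpha X$. Then
$$\partial_\alpha X=D_\alpha X+B(U_\alpha,X),$$
where the second fundamental form $B$ is bounded. The connection $D$ is compatible with the inner product, and $D_tU_r=D_rU_t$. If $\kappa$ bounds the curvature tensor of $N$, then
$$|D_rD_tX-D_tD_rX|\le\kappa\,|U_t|\,|U_r|\,|X|. \tag{1}$$
Since parallel transport is an isometry, along any curve we have
$$\big||X(s_2)|-|X(s_1)|\big|\le\int_{s_1}^{s_2}|D_sX|\,ds. \tag{2}$$

The radial wave map equation is
$$D_tU_t=D_rU_r+\frac1rU_r. \tag{3}$$
Put $e=|U_t|^2+|U_r|^2$ and $m=2\,U_t\cdot U_r$, so that $|m|\le e$. Taking the inner product of (3) with $U_t$ and with $U_r$ gives
$$\partial_t(re)=\partial_r(rm),\qquad \partial_tm=\partial_re+\frac2r|U_r|^2. \tag{4}$$

The conclusion of the theorem is invariant under time translation. We may therefore assume that, for some $R\ge1$, we have $(U,U_t)=(p,0)$ on $r\ge R$ at time $t=R$. For any $L>R$, the first identity in (4) shows that $\int_t^{2L-t}e\,r\,dr$ is nonincreasing for $t\in[R,L]$, and hence zero. Therefore
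$$U(t,r)=p\qquad\text{for } r\ge t\ge R. \tag{5}$$
From now on $t\ge R$. By (4) and (5), the energy
$$E=\int_0^\infty e\,r\,dr$$
is finite and independent of $t$.

## 3. A Morawetz estimate for arbitrary energy

**Proposition 1.** *Let $\beta=(2+\kappa E)^{-2}$. For every $T\ge R$,*
$$\int_R^T\!\!\int_0^\infty e\;r^{1-\beta}\,dr\,dt\le\frac{4E}{\beta}\,T^{1-\beta}.$$

*Proof.* Define a vector field $Y$ along $U$ by the linear ordinary differential equation
$$D_rY=rU_t,\qquad Y(t,0)=0 .$$
It is smooth in $(t,r)$ up to $r=0$. Define the following functions of $t$:
$$K=\int_0^\infty|U_t|^2r^{1-\beta}dr,\qquad P=\int_0^\infty|U_r|^2r^{1-\beta}dr,$$
$$I=\int_0^\infty U_t\cdot U_r\;r^{2-\beta}dr,\qquad J=\int_0^\infty Y\cdot U_r\;r^{-\beta}dr .$$
The integrands vanish for $r\ge t$, and $0<\beta\le\frac14$, so we may differentiate under the integral sign. We will show that $J-I/\beta$ has derivative at least $\frac12(K+P)$.

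By (2), we have $|Y(t,r)|\le\int_0^r|U_t|\,s\,ds$. So for fixed $t$, the field $Y$ is bounded and is $O(r^2)$ at the origin. Cauchy–Schwarz gives
$$|Y|\le E^{1/2}\,r,\qquad |Y|\le K^{1/2}\,r^{1+\beta/2}. \tag{6}$$

*Step 1: the derivative of $I$.* The second identity in (4) and an integration by parts give
$$I'=P-\frac{2-\beta}2(K+P)=\frac\beta2P-\Big(1-\frac\beta2\Big)K. \tag{7}$$

*Step 2: the derivative of $J$.* Put $Z=D_tY-rU_r$. Using $D_tU_r=D_rU_t$ and integrating by parts, we find
$$\begin{aligned}
J'&=\int_0^\infty(rU_r+Z)\cdot U_r\;r^{-\beta}dr+\int_0^\infty Y\cdot D_rU_t\;r^{-\beta}dr\\
&=P+\int_0^\infty Z\cdot U_r\;r^{-\beta}dr-K+\beta\int_0^\infty Y\cdot U_t\;r^{-1-\beta}dr .
\end{aligned}$$
The last term is nonnegative, because
$$\int_0^\infty Y\cdot U_t\;r^{-1-\beta}dr=\frac12\int_0^\infty\partial_r|Y|^2\;r^{-2-\beta}dr=\frac{2+\beta}2\int_0^\infty|Y|^2r^{-3-\beta}dr .$$
All boundary terms vanish, by (5) and the behavior of $Y$ noted above.

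It remains to estimate the term containing $Z$. By (3),
$$D_r(rU_r)=rD_tU_t=D_tD_rY,$$
so $D_rZ=D_rD_tY-D_tD_rY$. Also $Z(t,0)=0$. Hence (1), (2) and (6) give
$$|Z(t,r)|\le\kappa K^{1/2}\int_0^r|U_t|\,|U_r|\,s^{1+\beta/2}\,ds .$$
By Cauchy–Schwarz,
$$\int_s^\infty|U_r|\,r^{-\beta}dr\le E^{1/2}\Big(\int_s^\infty r^{-1-2\beta}dr\Big)^{1/2}\le\Big(\frac E\beta\Big)^{1/2}s^{-\beta}.$$
Exchanging the order of integration and applying Cauchy–Schwarz once more, we obtain
$$\int_0^\infty|Z|\,|U_r|\,r^{-\beta}dr\le\kappa\Big(\frac{KE}\beta\Big)^{1/2}\int_0^\infty|U_t|\,|U_r|\,s^{1-\beta/2}ds\le\frac{\kappa E}{\sqrt\beta}\,K .$$
Therefore
$$J'\ge P-\Big(1+\frac{\kappa E}{\sqrt\beta}\Big)K. \tag{8}$$

*Step 3: monotonicity.* Our choice of $\beta$ gives $\beta^{-1}-\kappa E\beta^{-1/2}=2\beta^{-1/2}\ge4$. So (7) and (8) imply
$$\Big(J-\frac I\beta\Big)'\ge\frac12P+\Big(\frac1\beta-\frac{\kappa E}{\sqrt\beta}-\frac32\Big)K\ge\frac12(P+K). \tag{9}$$
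By (5), (6) and Cauchy–Schwarz,
$$|I|\le\tfrac12Et^{1-\beta},\qquad |J|\le E^{1/2}\int_0^t|U_r|\,r^{1-\beta}dr\le Et^{1-\beta}.$$
Thus $|J-I/\beta|\le Et^{1-\beta}/\beta$. Integrating (9) over $[R,T]$ proves the proposition. ∎

## 4. The radiation field

Define
$$a=\sqrt{r/2}\,(U_t+U_r),\qquad b=\sqrt{r/2}\,(U_t-U_r).$$
Then $|a|^2+|b|^2=re$ and $2|b|^2=r(e-m)$. Equation (3) and $D_tU_r=D_rU_t$ give
$$(D_t-D_r)\,a=-\frac b{2r},\qquad (D_t+D_r)\,b=\frac a{2r}. \tag{10}$$
Let $G^t(u)=b(t,t-u)$ for $0\le u\le t$, and let $G^t(u)=0$ for all other $u\in\mathbb R$. By (5),
$$\|a(t)\|_{L^2(dr)}^2+\|G^t\|_{L^2}^2=E. \tag{11}$$

**Proposition 2.** *As $t\to\infty$, the functions $G^t$ converge pointwise to some $G\in L^2(\mathbb R;\mathbb R^d)$. For every $\delta\in(0,1)$,*
$$\lim_{t\to\infty}\int_{\delta t}^{t}e\,r\,dr=\|G\|_{L^2}^2 .$$

*Proof.* For $u\ge0$ and $r\ge R$, write $a[u,r]=a(u+r,r)$ and $b[u,r]=b(u+r,r)$.

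*Step 1: integration along light rays.* Put $t=u+r$. The segment $s\mapsto(t-s,r+s)$, $0\le s\le u/2$, stays at times at least $R$. It ends on the light cone, where $a=0$ by (5). Hence (2) and (10) give
$$r\,|a[u,r]|\le\frac12\int_0^{u/2}|b(t-s,r+s)|\,ds=\frac14\int_0^u\Big|b\Big[w,\,r+\frac{u-w}2\Big]\Big|\,dw. \tag{12}$$
Along an outgoing ray they give, for $r'\ge r$,
$$\big||b[u,r']|-|b[u,r]|\big|\le\int_r^{r'}\frac{|a[u,s]|}{2s}\,ds. \tag{13}$$

*Step 2: existence of $G$.* By (4),
$$\frac d{ds}\int_0^{r+s}e(t-s,y)\,y\,dy=2\,|b(t-s,r+s)|^2 .$$
So $\int_0^{u/2}|b(t-s,r+s)|^2ds\le E/2$, and (12) yields
$$r\,|a[u,r]|\le\sqrt{Eu}. \tag{14}$$
Fix $u$. By (13) and (14), $b[u,r]$ is bounded in $r$. Its derivative as an $\mathbb R^d$-valued function is therefore
$$\frac d{dr}\,b[u,r]=\frac a{2r}+\sqrt{2/r}\;B(a,b)=O(r^{-3/2}).$$
This is integrable at infinity, so $G(u)=\lim_{r\to\infty}b[u,r]$ exists. Set $G(u)=0$ for $u<0$. Then $G^t\to G$ pointwise, and Fatou's lemma and (11) give $\|G\|_{L^2}^2\le E$.

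Put $\Gamma(t)=\int_0^t|G|\,du$. For $t\ge A\ge0$ we have $\Gamma(t)\le\Gamma(A)+\sqrt t\,\|G\|_{L^2(A,\infty)}$. Since $A$ is arbitrary,
$$\Gamma(t)=o(\sqrt t)\qquad\text{as } t\to\infty. \tag{15}$$

*Step 3: Gronwall's inequality.* Fix $t$ so large that $\rho:=\delta t\ge R$, and let
$$h(u)=\sup_{r\ge\rho}\,r\,|a[u,r]| .$$
This function is lower semicontinuous, and it is locally bounded by (14). The definition of $h$, and (13) with $r'\to\infty$, give
$$|a[u,r]|\le\frac{h(u)}\rho,\qquad\big||b[u,r]|-|G(u)|\big|\le\frac{h(u)}\rho\qquad(u\ge0,\ r\ge\rho). \tag{16}$$
If $r\ge\rho$, every radius appearing in (12) is at least $\rho$. Inserting (16) into (12), we get
$$h(u)\le\Gamma(t)+\frac1\rho\int_0^uh(w)\,dw\qquad(0\le u\le t).$$
Gronwall's inequality gives $h\le\exp(1/\delta)\,\Gamma(t)$ on $[0,t]$. By (15) and (16), uniformly for $\delta t\le r\le t$,
$$|a(t,r)|+\big||b(t,r)|-|G(t-r)|\big|\le\frac{2\exp(1/\delta)\,\Gamma(t)}{\delta t}=o(t^{-1/2}).$$
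So the norm of the left side in $L^2((\delta t,t),dr)$ tends to zero. The proposition follows, because $re=|a|^2+|b|^2$ and $\int_{\delta t}^t|G(t-r)|^2dr\to\|G\|_{L^2}^2$. ∎

## 5. Proof of the theorem

*Step 1: all the energy is radiated.* Fix $\delta\in(0,1)$. By Proposition 2,
$$\lim_{t\to\infty}\int_0^{\delta t}e\,r\,dr=E-\|G\|_{L^2}^2. \tag{17}$$
For $r\le\delta T$ we have $r\le(\delta T)^\beta r^{1-\beta}$. Averaging (17) in time and using Proposition 1, we obtain
$$0\le E-\|G\|_{L^2}^2=\lim_{T\to\infty}\frac1T\int_R^T\!\!\int_0^{\delta t}e\,r\,dr\,dt\le\frac{4E}\beta\,\delta^\beta .$$
Letting $\delta\to0$ gives $\|G\|_{L^2}^2=E$.

The functions $G^t$ are bounded in $L^2$ and converge pointwise to $G$, so they converge weakly to $G$. By (11),
$$\|a(t)\|_{L^2(dr)}^2+\|G^t-G\|_{L^2}^2=E-2\langle G^t,G\rangle+\|G\|_{L^2}^2\longrightarrow0. \tag{18}$$

*Step 2: construction of the free wave.* Let $\varepsilon>0$. Choose $f\in C_c^\infty(\mathbb R;\mathbb R^d)$ with $\|f'-G\|_{L^2}<\varepsilon$. This is possible because an $L^2$ function orthogonal to every such $f'$ is constant, and hence zero.

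For large $t$, the function
$$W(t,r)=(2r)^{-1/2}f(t-r)$$
is smooth on $\mathbb R^2$ and supported where $r=t+O(1)$. Direct computation gives
$$\sqrt{r/2}\,(W_t+W_r)=-\frac{f(t-r)}{4r},\qquad\sqrt{r/2}\,(W_t-W_r)=f'(t-r)+\frac{f(t-r)}{4r},$$
and
$$W_{tt}-\Delta W=-\frac W{4r^2}.$$

Write $\vec U=(U,U_t)$ and $\vec W=(W,W_t)$. The first two formulas and (18) show that
$$\limsup_{t\to\infty}\|\vec U(t)-\vec W(t)\|_{\mathcal H}\le\varepsilon .$$
The third shows that $\|W_{tt}-\Delta W\|_{L^2(\mathbb R^2)}=O(t^{-2})$. This is integrable in time, so by Duhamel's formula $S(-t)\vec W(t)$ converges in $\mathcal H$. Since $S$ is unitary,
$$\limsup_{t,t'\to\infty}\big\|S(-t)\vec U(t)-S(-t')\vec U(t')\big\|_{\mathcal H}\le2\varepsilon .$$
As $\varepsilon$ is arbitrary, $S(-t)\vec U(t)$ converges to some $(U_{+,0},U_{+,1})\in\mathcal H$. Applying $S(t)$ proves the theorem. ∎

## 6. Remarks

1. By (17) and $\|G\|_{L^2}^2=E$, the energy in $|x|\le\lambda t$ tends to zero for every $\lambda\in(0,1)$. This is the main intermediate statement of [N], without the time average.

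2. Compactness of $N$ was used only to bound $B$ and the curvature tensor. By the Gauss equation, the proof applies unchanged to any submanifold with bounded second fundamental form.

3. As in [N], the theorem concerns a given smooth wave map. The fact that all smooth radial data into a compact target produce such a map is the separate theorem of [CT1, S2]. We neither use nor reprove that theorem, and the same holds for the pointwise decay rates of [CT2].
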